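\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Density Functional Bounds and Exact Asymptotics for the Current
in a Driven Lattice Gas with Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We turn the density functional treatment of driven lattice gases into a
method that yields rigorous upper and lower bounds. It is applied to the
totally asymmetric exclusion process with nearest-neighbor repulsion $V$
and rates $e^{-\Delta\mathcal H/2}$, whose steady state is unknown. The
bounds fix the current at all densities up to a relative error of order
$e^{-V/2}$, and they give its exact weak-coupling expansion through order
$V^2$. At half filling the current decays as $e^{-V/4}/\sqrt2$, whereas
time-dependent density functional theory predicts $2e^{-V/2}$. We prove
that the current-density relation is double-humped for $V\ge2\ln10$ and
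extend the bounds to the time evolution on large scales.
\end{abstract}

\maketitle

Transport of motor proteins, ribosomes and vehicles is often modeled by
driven lattice gases, which also serve as a testing ground for the theory
of non-equilibrium steady states (for reviews, see
\cite{Derrida,Schuetz}). Their central characteristic is the bulk current
$j(\rho)$ at density $\rho$. It governs the evolution of density profiles
and, through the minimum and maximum current principle, the selection of
phases by reservoirs \cite{Krug,Popkov}.

For the totally asymmetric simple exclusion process (TASEP),
$j=\rho(1-\rho)$. With nearest-neighbor interactions, $j$ is known
exactly if the rates obey a linear relation that makes an Ising
distribution stationary \cite{KLS,Hager}, as Glauber rates do
\cite{Dierl13}. Much less is known when this relation fails. For
attractive (order-preserving) systems there are existence theorems for
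steady states and hydrodynamic limits \cite{Rezakhanlou,BGRS,Gobron}, but
they do not provide $j$. Explicit predictions come from closures, namely
the time-dependent density functional theory (TDFT) of Dierl, Maass and
Einax \cite{Dierl11,Dierl12} and cluster mean-field theories
\cite{Teimouri,Midha}. Their errors have been assessed by simulation.

In this Letter we obtain results with proven accuracy for the model of
Ref.~\cite{Dierl11}, which violates the linear relation. Equilibrium
weights are used as trial functions in a two-sided bound on the current.
This gives a closed formula whose relative error vanishes uniformly in
$\rho$ at strong repulsion, Eq.~(\ref{strong}), and the exact second-order
expansion at weak repulsion, Eq.~(\ref{weak}). Both hold in the infinite
system, and both differ from the TDFT. We then derive the consequences for
the kinetics and for phase selection.

The model has occupation numbers $n_i=0,1$ and energy
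$\mathcal H=V\sum_in_in_{i+1}$, with $V\ge0$ and $k_{\rm B}T=1$. A particle
jumps from $i$ to a vacant site $i+1$ at rate
$\Gamma=e^{V(n_{i-1}-n_{i+2})/2}$. We write configurations as words and
denote the jump $u10v\to u01v$ by $u{*}v$. Then
\begin{equation}
\Gamma(0{*}0)=\Gamma(1{*}1)=1,\qquad
\Gamma(0{*}1)=c\equiv e^{-V/2},\qquad
\Gamma(1{*}0)=d\equiv e^{V/2}.
\end{equation}
The linear relation would require $c+d=2$. Let $J$ be the stationary
current on a large ring with $L$ sites and $0<N<L$ particles. We show near
the end, independently of the bounds, that $J$ has a limit $j(\rho)$ as
$L\to\infty$ with $N/L\to\rho$. Reflection combined with particle-hole
exchange gives $j(\rho)=j(1-\rho)$. With $\chi=\rho(1-\rho)$, the
prediction of Ref.~\cite{Dierl11} can be written as
\begin{equation}
j^{\rm TDFT}=\frac{b^2}{\chi}\,[1-2(1-c)b],\qquad
b=\frac{2\chi}{1+\sqrt{1-4(1-c^2)\chi}}.
\label{tdft}
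\end{equation}

To set up the bounds, introduce integer heights by $n_i=h_{i-1}-h_i$, so
that a jump from $i$ raises $h_i$ by one. Suppose that $h\le h'$, that
$h_i=h_i'$, and that $h_i$ can rise. Then $h_i'$ can rise too, and
$n'_{i-1}\ge n_{i-1}$ and $n'_{i+2}\le n_{i+2}$, so its rate is at least as
large. With common Poisson clocks and acceptance variables, the dynamics
therefore preserves the order of heights. Since the ring process is finite
and irreducible, the limit
\begin{equation}
\Psi(h)=\lim_{t\to\infty}\Big[\sum_{i=1}^L\langle h_i(t)\rangle-LJt\Big]
\end{equation}
exists for each initial state $h$. It is nondecreasing in $h$ and equals
$\sum_ih_i$ plus a function of $\boldsymbol n$. Let $A$ be the increase of
$\Psi$ in a jump. Then $A\ge0$, and the backward equation gives
$\sum\Gamma A=LJ$, where the sum runs over the jumps out of any one
configuration.

Now choose a weight $W(\boldsymbol n)\ge0$ with partition function
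$Z=Z_{L,N}$, and a flow $F$, that is, a number assigned to each jump. We
call $F$ balanced if inflow equals outflow at every configuration. As
$A-1$ is the increment of a function of $\boldsymbol n$, a balanced flow
obeys $\sum FA=\sum F$. Summing over all configurations and jumps, we get
\begin{equation}
J=\frac1{LZ}\sum F+\frac1{LZ}\sum(W\Gamma-F)A,\qquad A\ge0.
\label{principle}
\end{equation}
The first term, the trial current, is an upper bound on $J$ if
$F\ge W\Gamma$ and a lower bound if $F\le W\Gamma$ \cite{noteDijk}. The
TDFT corresponds to taking $W=e^{-\mathcal H}$ and replacing $A$ by 1.

Every translation-invariant weight supplies balanced flows
\cite{noteNagahata}. Assign to $u{*}v$ the weight $W(u1v)$ of the ring with
the hole deleted. Each gap of a configuration contributes one outgoing
jump at its left end and one incoming jump at its right end. Both carry
the weight of the ring with that gap shortened, so the flow is balanced.
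By symmetry, so is $W(u0v)$. Their totals are $LNZ_{L-1,N}/(L-1)$ and
$L(L-N)Z_{L-1,N-1}/(L-1)$. All weights used below have finite primitive
transfer matrices, and the standard saddle-point evaluation gives
$Z_{L-1,N-1}/Z\to x$ and $Z_{L-1,N}/Z\to y$. Here $x$ and $y$ are the
fugacities of particles and holes at which the leading eigenvalue is 1 and
the density is $\rho$. For constants $\kappa,\gamma>0$ we thus have
\begin{equation}
F(u{*}v)=\sqrt{\kappa\gamma}\,[W(u1v)+W(u0v)],\qquad
j_{\rm trial}=\sqrt{\kappa\gamma}\,[\rho y+(1-\rho)x].
\label{flow}
\end{equation}
The trial current depends only on the equilibrium free energy of $W$.

First let $W$ contain a factor $z=\sqrt\zeta$, with $\zeta=\gamma/\kappa$,
for each pair $00$ or $11$. Then $F/W$ equals $\kappa+\gamma$ for $0{*}0$
and $1{*}1$, $2\gamma$ for $0{*}1$, and $2\kappa$ for $1{*}0$. With $p=zx$
and $q=zy$, a block $1^k0^l$ has weight $p^kq^l/\zeta$. These weights sum
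to one and give mean lengths $1/(1-p)$ and $1/(1-q)$, so that
\begin{equation}
pq=\zeta(1-p)(1-q),\qquad \frac{\rho}{1-\rho}=\frac{1-q}{1-p}.
\label{free}
\end{equation}
We recover the known current \cite{Hager} of the solvable rates as
$j_{\rm trial}=\kappa I$, where, with $m=1-2\rho$,
\begin{equation}
I(\rho,\zeta)=\rho q+(1-\rho)p
=1-\frac{1+m^2}{1+\sqrt{m^2+\zeta(1-m^2)}}.
\label{I}
\end{equation}
For $\gamma=c/2$ and $\kappa=1-c/2$ we have $F\le W\Gamma$, because
$2-c\le d$. Hence
\begin{equation}
j(\rho)\ge j_-(\rho)\equiv\Big(1-\frac c2\Big)\,
I\Big(\rho,\frac{c}{2-c}\Big).
\label{lower}
\end{equation}

A matching upper bound must cope with the diverging rate $d$. To this end
we set $W=0$ on all configurations containing $1100$, keep the factors $z$
otherwise, and take $\gamma=c/2$ and $\kappa=1+c/2$. The rate $d$ then
drops out of Eq.~(\ref{principle}). For a jump out of an allowed
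configuration, deleting the hole creates $1100$ only in the surroundings
${*}100$, and deleting the particle does so only in $110{*}$. Writing
$[\cdots]$ for the indicator of a pattern, we find
\begin{equation}
\frac FW-\Gamma=\gamma\times
\begin{cases}
2-[110{*}0]&\text{for }0{*}0,\\
2-[1{*}100]&\text{for }1{*}1,\\
-[0{*}100]-[110{*}1]&\text{for }0{*}1.
\end{cases}
\end{equation}
On forbidden configurations $F\ge W\Gamma=0$.

The deficits in the last line can be charged to other jumps. Performing
the two jumps in $u010100v$ in either order raises $\Psi$ by the same
amount. Since $A\ge0$, this implies
\begin{equation}
A(u0{*}100v)\le A(u010{*}0v)+A(u0{*}010v).
\end{equation}
If $u010100v$ is allowed, then $u010010v$ is allowed and has the same
weight. Each deficit $\gamma W$ of type $0{*}100$ is thus covered by
charging $\gamma W$ to one jump of type $010{*}0$ and to one of type
$0{*}010$. A jump $010{*}0$ is charged at most twice and has surplus
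$2\gamma W$. Any other jump $0{*}0$ is charged at most once and has surplus
at least $\gamma W$. By symmetry, the jumps $1{*}1$ cover the deficits of
type $110{*}1$. The last term of Eq.~(\ref{principle}) is therefore
nonpositive. Only blocks with $k=1$ or $l=1$ are now allowed, and summing
over them gives
\begin{gather}
j(\rho)\le j_+(\rho)\equiv\Big(1+\frac c2\Big)[\rho q+(1-\rho)p],
\label{upper}\\
pq(1-pq)=\frac{c}{2+c}(1-p)(1-q),\qquad
\frac\rho{1-\rho}=\frac{(1-p)^{-1}-r}{(1-q)^{-1}-r},\qquad
r=\frac{pq}{1-pq}.\nonumber
\end{gather}

To compare the two bounds, let $\rho\le1/2$, so that $p\le q$. From
$(1-p)(1-q)\le1-pq$ we get $pq\le c/(2+c)$ and $r\le c/2$. The pair $(p,q)$
of Eq.~(\ref{upper}) therefore solves Eq.~(\ref{free}) for parameters
$\zeta'\le c/2$ and $\rho'\le1/2$ with
$\rho'(1-c/2)\le\rho\le\rho'$. It follows that
$j_+\le(1+c/2)I(\rho',\zeta')$. By Eq.~(\ref{I}), $I$ increases with
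$\zeta$. Moreover, $I/\rho=q+\zeta(1-p)^2/q$ does not increase with $\rho$
on $(0,1/2]$ if $\zeta\le1$. Indeed, along the curve (\ref{free}) both $p$
and $\rho$ fall as $q$ grows, and
$d(I/\rho)/dq\ge1-p(1-p)/[q(1-q)]\ge0$, because $p\le q$ and $p+q\le1$.
Hence $I(\rho',\zeta')\le(\rho'/\rho)I(\rho,c/(2-c))$. This proves our first
main result: for all $\rho$ and all $V\ge0$,
\begin{equation}
j_-(\rho)\le j(\rho)\le B\,j_-(\rho),\qquad
B=\frac{1+c/2}{(1-c/2)^2}=1+\tfrac32e^{-V/2}+O(e^{-V}).
\label{strong}
\end{equation}
The proof uses only $c\le1$ and $d\ge2-c$. It thus also covers other
divisions of the Boltzmann factor between the two rates \cite{Teimouri}
whenever these inequalities hold.

Near half filling, Eq.~(\ref{strong}) gives
$j=\sqrt{m^2+c/2}\,[1+O(|m|+\sqrt c)]$. At half filling it gives
\begin{equation}
j(\tfrac12)=\frac{e^{-V/4}}{\sqrt2}-\frac{e^{-V/2}}2+O(e^{-3V/4}),
\qquad\text{whereas}\quad
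j^{\rm TDFT}(\tfrac12)=\frac{2c}{(1+c)^3}.
\label{half}
\end{equation}
The true current exceeds the TDFT value by a factor that diverges as
$e^{V/4}/\sqrt8$. The agreement at large $V$ reported in
Ref.~\cite{Dierl11} thus holds at half filling only in absolute terms. At
the coupling $V=2V_{\rm c}$ studied there, where
$V_{\rm c}=-2\ln(\sqrt5-2)$ and $c=9-4\sqrt5$, Eqs.~(\ref{lower}) and
(\ref{upper}) give $0.140<j(1/2)<0.147$, while
$j^{\rm TDFT}(1/2)\simeq0.095$. Physically, defects $00$ and $11$ are
created in pairs at rate $c$, and their annihilation is limited by the
time they need to meet rather than by $d$. The resulting square-root law
is familiar from nucleation-limited crystal growth \cite{Bennett,Gates}.

The bounds also establish the double hump. Setting $q=1/2$ and $p=c/2$ in
Eq.~(\ref{free}), we find for $c\le1/10$
\begin{equation}
j_-\Big(\frac1{3-c}\Big)=\frac{(2-c)(1+2c-c^2)}{4(3-c)}
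\ge\frac16+\frac c4.
\end{equation}
At half filling, Eq.~(\ref{upper}) reads
$j_+^2(\kappa+j_+)/(\kappa-j_+)=c(2+c)/4$ with $\kappa=1+c/2$. The left side
increases with $j_+$, so $j_+<1/6+c/4$ is equivalent to
$516c+342c^2+27c^3<56$. This also holds for $c\le1/10$. Consequently,
\begin{equation}
j\Big(\frac12\Big)<j\Big(\frac1{3-c}\Big)=j\Big(\frac{2-c}{3-c}\Big)
\qquad\text{for all }V\ge2\ln10\simeq4.61.
\label{hump}
\end{equation}

We turn to weak coupling. Our second main result is that, for fixed
$0<\rho<1$ and $V\to0^+$,
\begin{equation}
j=\chi+\chi^2V-\tfrac34\chi^2(1-3\chi)V^2+o(V^2)
=j^{\rm TDFT}+\tfrac14\chi^3V^2+o(V^2).
\label{weak}
\end{equation}
The leading error of the TDFT is at most $V^2/256$, which explains its
success in this regime. Because the limit $L\to\infty$ is taken first,
perturbation theory on a finite ring does not suffice. We show instead
that optimized upper and lower bounds meet at order $V^2$.

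Start from the unrestricted weight with $\kappa=d/2$ and $\gamma=1-d/2$.
Its rates $R_0=F/W$ satisfy $\Gamma=R_0+\epsilon[0{*}1]$, where
$\epsilon=c+d-2=V^2/4+O(V^4)$. By Eqs.~(\ref{I}) and (\ref{tdft}), both its
current $j_0$ and $j^{\rm TDFT}$ equal
$\chi+\chi^2V+(2\chi^3-\frac34\chi^2)V^2+O(V^3)$. We must therefore prove
$j=j_0+\epsilon\chi^3+o(\epsilon)$.

We deform this trial pair by any fixed finite linear combination of the
three modifications below, building all flows from the modified weight.
The flow stays balanced, and smoothness in $V$ and $\epsilon$ gives
\begin{equation}
F/W=R_0+\epsilon\phi+o(\epsilon),\qquad
j_{\rm trial}=j_0+\epsilon\chi\Lambda+o(\epsilon).
\label{deform}
\end{equation}
The first estimate is uniform, since $F/W$ depends on finitely many sites
around the jump. Both $\phi$ and $\Lambda$ are linear in the modification
and are evaluated at $V=0$, where $W=1$, $x=\rho$ and $y=1-\rho$.

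(a) For $k=1,2,3$, send the amount $\epsilon W(u1v)$ along the $k$ jumps
from $u10^kv$ to $u0^k1v$. For each gap of length at least $k$, a
configuration sends and receives the same amount. The added current is
$\epsilon k\rho y^k$, so $\phi=\sum_{i=0}^{k-1}[0^i{*}0^{k-1-i}]$ and
$\Lambda=k(1-\rho)^{k-1}$. For $k=1$ this is $\phi=\Lambda=1$.

(b) For fixed finite words $u,v,w$ and each occurrence of $u10v10w$, send
$\epsilon W$ through the two jumps in one order and $-\epsilon W$ in the
other. Then $\phi=[u{*}v10w]+[u01v{*}w]-[u10v{*}w]-[u{*}v01w]$ and
$\Lambda=0$.

(c) Multiply $W$ by $e^{\epsilon G}$, where $G$ counts the occurrences of a
fixed word $u01v$ minus those of $u10v$. Then
$\phi=\frac12G|_{*=1}+\frac12G|_{*=0}-G|_{*=10}$. Since $G$ has mean zero in
every Bernoulli state, the free energy is unchanged to first order, and
$\Lambda=0$.

For a local function $\psi$, let $P(\psi)$ be the infimum of $\Lambda$ over
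all combinations with $\phi\ge\psi$. Equation~(\ref{principle}) at $V=0$,
with $\epsilon$ as a free parameter, shows that $\phi\ge0$ implies
$\Lambda\ge0$. Here and below, adding an arbitrarily small constant to
$\phi$ absorbs the remainder in Eq.~(\ref{deform}). Thus $P$ is finite and
sublinear. By Eqs.~(\ref{principle}) and (\ref{deform}), all limit points
of $(j-j_0)/(\epsilon\chi)$ lie between $-P(-[0{*}1])$ and $P([0{*}1])$.

By the Hahn-Banach theorem, each of these two numbers equals $\mu(0{*}1)$
for some linear functional $\mu\le P$. Such a $\mu$ is positive and obeys
$\mu(\phi)=\Lambda$ in all cases (a)--(c). It is therefore a probability
measure on two-sided infinite words with a marker ${*}$ at site 0. We show
in four steps that every such measure has $\mu(0{*}1)=\chi^2$.

(i) The measure $\mu$ is stationary, as seen from the marker, under the
unit-rate moves
\begin{equation}
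01\to10,\qquad 0{*}\to{*}0,\qquad {*}1\to1{*}.
\label{second}
\end{equation}
This is a left-moving TASEP with one second-class particle. To prove it,
let $M_a(w)$, for $a=0,1$, be the sum of $\mu$ over all ways of replacing
one letter $a$ of $w$ by ${*}$. Define $M_{10}(w)$ likewise, replacing a
pair $10$, a final $1$ or an initial $0$. With
$\Delta M=M(u01v)-M(u10v)$, condition (c) reads
$2\Delta M_{10}=\Delta M_0+\Delta M_1$. Condition (b) reads
\begin{equation}
\mu(u{*}v01w)-\mu(u{*}v10w)=\mu(u01v{*}w)-\mu(u10v{*}w).
\label{closed}
\end{equation}
It lets us move each marker in $\Delta M$ to the position between $u$ and
$v$. The terms of $\Delta M_1$ from $u$ then telescope to
$\mu(0u{*}v)-\mu(u0{*}v)$, and those from $v$ to
$\mu(u{*}0v)-\mu(u{*}v0)$. The middle pair gives
$\mu(u0{*}v)-\mu(u{*}0v)$. Treating $M_0$ in the same way, we obtain
\begin{equation}
\Delta M_1=\mu(0u{*}v)-\mu(u{*}v0)=\mu(u{*}v1)-\mu(1u{*}v)=\Delta M_0.
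\label{tele}
\end{equation}
For nonempty $u$ and $v$, the same procedure yields
\begin{equation}
\Delta M_{10}=\mathcal G-(1+N_{10})\mu(u{*}v)
-[u_{\rm first}=0]\,\mu(1u{*}v)-[v_{\rm last}=1]\,\mu(u{*}v0).
\end{equation}
Here $\mathcal G$ is the probability flux into the pattern $u{*}v$ under
the moves (\ref{second}), and $N_{10}$ counts the pairs $10$ inside $u$ and
$v$. Since pairs $10$ and $01$ alternate within a word, the three
subtracted terms and $\Delta M_1$ add up to
\begin{equation*}
\big(N_{01}+[u_{\rm last}=0]+[v_{\rm first}=1]\big)\mu(u{*}v)
+[u_{\rm first}=1]\,\mu(0u{*}v)+[v_{\rm last}=0]\,\mu(u{*}v1).
\end{equation*}
This is the flux out of the pattern, so (c) expresses stationarity.

(ii) Far from the marker the density is $\rho$. The functional $M_1-M_0$
extends linearly to local functions $g$. It is the mean change of the sum
of all translates of $g$ when the marker is switched from 0 to 1. By
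Eq.~(\ref{tele}) it is invariant under exchanges of neighboring sites. By
(a) it therefore equals $-k(1-\rho)^{k-1}$ on any product of $k\le3$
distinct factors $1-n_i$. Hence it vanishes on products of three distinct
factors $\sigma_i=n_i-\rho$:
\begin{equation}
\mu(\sigma_k\sigma_{k+l}+\sigma_{-k}\sigma_l+\sigma_{-k-l}\sigma_{-l})=0,
\qquad k,l\ge1.
\label{three}
\end{equation}
For $0\le i\le\ell$, let $Y_i$ be the sum of $\sigma$ over
$[-i,\ell-i]\setminus\{0\}$. In $\sum_iY_i^2$ the coefficient of
$\sigma_a\sigma_b$, $a\ne b$, depends only on the diameter of $\{0,a,b\}$.
These terms cancel in triples by Eq.~(\ref{three}), and so
$\mu(\sum_iY_i^2)\le\ell(\ell+1)$. Since $|Y_{i+1}-Y_i|\le1$, we have
$\sum_iY_i^2\ge|Y_0|^3/3$. The partial sums
$S_\ell=\sigma_1+\dots+\sigma_\ell$ thus obey
$\mu(|S_\ell|^3)\le3\ell(\ell+1)$. Their increments are bounded, so
$\mu(\max_{k\le\ell}|S_k|)=o(\ell)$, and likewise on the left. Averaging
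Eq.~(\ref{three}) over $k$ now shows that $\mu(\sigma_k\sigma_{k+l})$ tends
to zero in Ces\`aro mean for each $l$. Therefore, for each fixed $n$,
\begin{equation}
\limsup_{\ell\to\infty}\frac1\ell\sum_{k=1}^\ell
\mu\Big(\Big|\frac1n\sum_{l=0}^{n-1}\sigma_{k+l}\Big|\Big)\le n^{-1/2},
\label{block}
\end{equation}
and again the same holds on the left.

(iii) For all finite words $u$ and $v$,
\begin{equation}
\mu(u{*}01v)=\mu(u{*}10v)+\mu(u0{*}1v).
\label{algebra}
\end{equation}
We transfer this identity from a known stationary measure $\mu_0$ of the
moves (\ref{second}) \cite{DJLS,FFK,MSZ}, using relative entropy in the
manner of Holley \cite{Holley}. Under $\mu_0$ the two sides are
independent. The right side records the departures from an initially empty
queue, in which each step brings an arrival and then a service attempt,
independently with probability $\rho$ each. The left side is its mirror
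image for holes, with $1-\rho$ in place of $\rho$. This measure satisfies
Eq.~(\ref{algebra}) \cite{noteQueue}.

Let $\pi$ be either $\mu_0$ or the Bernoulli measure $\nu$ of density
$\rho$. On the window $[-\ell,\ell]$, put $f=\mu/\pi$ and
$K_\ell=\mu(\ln f)$. Let $Q_\mu(e)$ and $Q_\pi(e)$ be the probability fluxes
of a transition $e$ from the window word $e_-$ to the window word $e_+$.
Put $\lambda(a,b)=a\ln(a/b)-a+b$, which is at least
$(\sqrt a-\sqrt b)^2$. Stationarity of $\mu$ gives
$\sum_eQ_\mu\ln[f(e_+)/f(e_-)]=0$, and hence
\begin{equation}
D_\ell\equiv\sum_e\lambda\big(Q_\mu,Q_\pi f(e_+)\big)
=\sum_e\lambda\big(Q_\mu,Q_\pi f(e_-)\big)
+\sum_eQ_\pi\,[f(e_+)-f(e_-)].
\label{entropy}
\end{equation}
In the first sum on the right, only transitions involving a site outside
the window contribute. These are the two edge exchanges and the two moves
of the marker. Each family contributes at most the conditional relative
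entropy of that site, so the sum is at most $4(K_{\ell+1}-K_\ell)$.

Take first $\pi=\nu$. Then $K_{\ell+1}-K_\ell$ is bounded. So is the last
sum, because the numbers of pairs $01$ and $10$ on each side differ by at
most one. Thus $D_\ell$ is bounded. Let $\delta_i$ be the total variation
distance between $\mu$ and its image under the exchange of sites $i$ and
$i+1$. The Cauchy-Schwarz inequality and the limit $\ell\to\infty$ give
$\sum_i\delta_i^2<\infty$, so $\delta_i\to0$.

Now reveal the sites in the order $1,-1,2,-2,\dots$. As $k\to\infty$, the
conditional mean of $\sigma_k$ given the earlier sites differs in $L^1$ by
$o(1)$ from that of the block average in Eq.~(\ref{block}). Its absolute
value, divided by $\chi$, bounds the conditional relative entropy of the
site. Since $n$ is arbitrary, the chain rule gives $K_\ell=o(\ell)$ for
$\pi=\nu$. In particular, events of exponentially small $\nu$-probability
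have vanishing $\mu$-probability. Spatial averages of local functions
therefore converge in $\mu$-probability to their Bernoulli values.

The queue produces a word $v$ of length $\ell$ if the service sequence is
$v$ and the cumulative arrivals never fall behind it. Force the first
$\lceil(\max_{k\le\ell}|S_k|+\sqrt\ell)/(1-\rho)\rceil$ arrivals. By
Kolmogorov's inequality the remaining ones then suffice with probability
at least $3/4$. With (ii), and the same argument on the left, this gives
$\mu(\ln(\nu/\mu_0))\le o(\ell)$ on the window. Hence $K_\ell=o(\ell)$ for
$\pi=\mu_0$ too. For this choice the last sum in Eq.~(\ref{entropy})
vanishes, so $D_\ell\to0$ along a subsequence.

For $|u|=\ell$ and $|v|=\ell-2$, call the three terms of
Eq.~(\ref{algebra}) $a$, $a_1$ and $a_2$, and put
$\theta=\mu_0(u{*}10v)/\mu_0(u{*}01v)\in(0,1)$. Sum over the last letter of
the window and use the convexity of $\lambda$. The moves ${*}01\to{*}10$
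and $0{*}1\to{*}01$ then contribute at least $\lambda(a,a_1/\theta)$ and
$\lambda(a_2,(1-\theta)a)$ to $D_\ell$. By the Cauchy-Schwarz inequality,
\begin{equation}
\sum_{u,v}|a-a_1-a_2|\le
\sum_{u,v}\big(|\theta a-a_1|+|(1-\theta)a-a_2|\big)\le4\sqrt{D_\ell}.
\end{equation}
Summing out the distant letters and letting $\ell\to\infty$ along the
subsequence proves Eq.~(\ref{algebra}).

(iv) The measure $\mu'(u{*}v)=\mu(u{*}1v)$ is also stationary. To see this,
compare its balance equation at $u{*}v$ with that of $\mu$ at $u{*}1v$. They
coincide if $v$ begins with 1. If $v=0v'$, the former contains
$\mu(u0{*}1v')$ where the latter contains $\mu(u{*}01v')-\mu(u{*}10v')$, and
these agree by Eq.~(\ref{algebra}). Equation~(\ref{closed}) with empty
middle word supplies the mirror image of Eq.~(\ref{algebra}). Hence
$\mu''(u{*}v)=\mu(u0{*}v)$ is stationary as well.

For $\tilde\mu=\mu,\mu',\mu''$, stationarity of $n_1+\dots+n_\ell$ reads
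\begin{equation*}
\tilde\mu\big((1-n_\ell)n_{\ell+1}\big)
=\tilde\mu\big(n_1(1-n_{\ell+1})\big)+\tilde\mu\big((1-n_{-1})n_\ell\big).
\end{equation*}
We average over $\ell$ and use the convergence of spatial averages found in
(iii). With $\tilde\mu({*})$ denoting the total mass, this gives
\begin{equation}
\chi\,\tilde\mu({*})=(1-\rho)\,\tilde\mu({*}1)+\rho\,\tilde\mu(0{*}).
\label{flux}
\end{equation}
For $\tilde\mu=\mu$, together with (a) for $k=2$, we get
$\mu({*}1)=\rho^2$ and $\mu(0{*})=(1-\rho)^2$. For $\mu'$ and $\mu''$, with
$X=\mu(0{*}1)$, we get
\begin{equation}
\mu({*}11)=\rho^3-\frac{\rho}{1-\rho}X,\qquad
\mu(00{*})=(1-\rho)^3-\frac{1-\rho}{\rho}X.
\end{equation}
Furthermore $\mu(0{*}0)=(1-\rho)^2-X$, and Eq.~(\ref{algebra}) gives
$\mu({*}00)=1-2\rho^2+\mu({*}11)-X$. Condition (a) for $k=3$ is
$\mu(00{*})+\mu(0{*}0)+\mu({*}00)=3(1-\rho)^2$. It now reduces to
$1-3\chi-X/\chi=1-4\chi$. Thus $X=\chi^2$, which proves Eq.~(\ref{weak}).

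It remains to show that $j$ exists and governs the kinetics. Results of
this kind are known for related order-preserving models
\cite{Rezakhanlou,BGRS}, and we give a short argument for the present one.
Let $U(t,h)=\langle h_i(t)\rangle$ for initial heights $h$. By order
preservation, a single jump changes $U$ by an amount in $[0,1]$. The
martingale $U(t-s,h(s))$ thus has jumps of at most 1 and, by the backward
equation, variance rate at most $\partial_tU\le d$. Freedman's inequality
\cite{Freedman} gives, on the ring and on the infinite line,
\begin{equation}
{\rm Prob}\big(|h_i(t)-\langle h_i(t)\rangle|>a\big)
\le2e^{-a^2/(2dt+a)}.
\label{conc}
\end{equation}

Start from $h_i=\lfloor-\rho i\rfloor$ and let
$g(t,\rho)=\langle h_0(t)\rangle$ on the line. Information spreads at
bounded speed, up to exponentially small probabilities. Hence
$|g(t,\rho)-g(t,\rho')|\le C(1+t|\rho-\rho'|)$. For the same reason, on a
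ring with $N=\rho L$ and with $t$ a small multiple of $L$, every mean
height has risen by $g(t,\rho)+O(1)$. By Eq.~(\ref{conc}), the largest
deviation from this value has mean $O(\sqrt{L\ln L})$. Now $\Psi$ is
nondecreasing, obeys $\Psi(h+1)=\Psi(h)+L$, and grows on average by $LJt$.
It follows that $J=g(t,\rho)/t+O(\sqrt{\ln L/L})$. Using one ring for all
times in $[t/2,t]$ shows that $g/t$ varies by $O(\sqrt{\ln t/t})$ on that
interval. These variations are summable over successive doublings. So
$g/t$ converges to a Lipschitz function $j(\rho)$, and
$J=j(N/L)+O(\sqrt{\ln L/L})$.

On the line, suppose that the rescaled heights
$\delta\,h_{\lfloor\xi/\delta\rfloor}(\tau/\delta)$ converge locally
uniformly at $\tau=0$ as $\delta\to0$. They then converge in probability at
all times to the viscosity solution of
\begin{equation}
\partial_\tau H=j(-\partial_\xi H),
\label{HJ}
\end{equation}
the integrated form of $\partial_\tau\rho+\partial_\xi j(\rho)=0$. The proof
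is the usual one for monotone schemes \cite{Barles}. By Eq.~(\ref{conc}),
almost surely along a subsequence, all flat profiles with rational slopes
and starting times rise at speed $j$. Any limit $H$ is Lipschitz. Let a
smooth function $\varphi$ touch it from above at $(\xi,\tau)$. At time
$\tau-s$, within the domain of dependence, $H$ lies below the tangent line
of $\varphi$ raised by $O(s^2)$. Order preservation and continuity of $j$
give $\partial_\tau\varphi\le j(-\partial_\xi\varphi)$. Touching from below
gives the reverse inequality, and the viscosity solution is unique
\cite{Crandall}.

Let $H_-$ solve Eq.~(\ref{HJ}) with the explicit current $j_-$ and the same
initial data. The comparison principle \cite{Crandall} and
Eq.~(\ref{strong}) yield
\begin{equation}
H_-(\xi,\tau)\le H(\xi,\tau)\le H_-(\xi,B\tau).
\end{equation}
For any initial profile, the number of particles that have passed a given
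point is thus determined up to a rescaling of time by at most the factor
$B$.

For two half-lines prepared at densities $\rho_{\rm L}$ and
$\rho_{\rm R}$, Hopf's formula \cite{Bardi} gives the current through their
junction. It is the minimum of $j$ between the two densities if
$\rho_{\rm L}<\rho_{\rm R}$, and the maximum otherwise. By
Eq.~(\ref{hump}), a minimal current phase exists for all $V\ge2\ln10$. Its
border with the low-density phase lies where $j(\rho_{\rm L})$ equals the
central minimum. As $V\to\infty$, Eq.~(\ref{strong}) places this border at
$\rho_{\rm L}\sim e^{-V/4}/\sqrt2$, while the TDFT gives $2e^{-V/2}$. This
is one of the transition lines for which Ref.~\cite{Dierl11} found its
largest discrepancies with simulation.

In summary, equilibrium free energies give rigorous two-sided bounds on the
current of a driven lattice gas whose steady state is unknown. For the
TASEP with nearest-neighbor repulsion, the bounds meet uniformly in the
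density at strong coupling and through second order at weak coupling. They
confirm the double hump predicted by the TDFT, correct its decay exponent
at half filling, and determine its leading error at small $V$. They do not
fix $j$ sharply at intermediate coupling, and they do not locate the onset
of the double hump. We have not treated $V<0$, where the order of heights
is lost, or finite chains, whose phases depend on the boundary rates
\cite{Dierl12,Dierl13}. Equations~(\ref{principle}) and (\ref{flow}) apply
to any order-preserving rates and to trial weights of any finite range,
and so offer a way to narrow the remaining gap.

\begin{thebibliography}{99}
\bibitem{noteQueue} Let $T_\pm$ raise and lower the queue length, acting on
row vectors, and let $\Pi$ project on length zero, so that $T_+T_-=1$ and
$\Pi T_-=0$. Steps with and without a departure have the matrices
$\mathsf D=\rho^2+\chi T_-$ and $\mathsf E=(1-\rho)^2+\chi T_++\chi\Pi$.
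They obey $\mathsf{ED}=\rho^2\mathsf E+(1-\rho)^2\mathsf D$ and
$\Pi\mathsf D=\rho^2\Pi$. Inside $\mu_0$ one may therefore substitute
$01\to\rho^2\cdot0+(1-\rho)^2\cdot1$, ${*}1\to\rho^2\cdot{*}$ and
$0{*}\to(1-\rho)^2\cdot{*}$. This is the algebra of Ref.~\cite{DJLS}. It
makes the stationarity equations telescope, and it gives
Eq.~(\ref{algebra}) for $\mu_0$ at once.
\end{thebibliography}

\end{document}
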